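\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Gt}{\widetilde{G}'}
\newcommand{\vol}{\mathrm{vol}}
\newenvironment{pf}[1][Proof]{\noindent{\it #1.} }{\hfill$\square$\par\medskip}

\title{Cup products of theta series on arithmetic manifolds: an elementary proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{footnotesize}
\begin{center}{\bf Abstract}\end{center}
Bergeron stated that theta classes on the compact arithmetic manifolds attached to $O(p,q)$ and $U(p,q)$ have non-zero cup products, up to Hecke translation, whenever the degrees allow it. His argument uses the Kudla--Millson theory of special cycles and the Siegel--Weil formula. We replace both by one observation: theta series of top degree can be made to converge to a form without zeros. We also show that the statement is false as printed. It fails for some pairs of non-zero classes, and for $O(p,q)$ with $q\geq 3$ odd every theta class of top degree vanishes. We prove non-vanishing for generic test functions in the whole stated range for $U(p,q)$, and for $O(p,q)$ with $q$ even or $q=1$. For the other values of $q$ we prove it up to the middle degree. The application to products of translates of a Borel--Wallach class and of its conjugate holds unchanged.
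\end{footnotesize}

\section{Introduction}

This note revisits the main theorem of Bergeron's paper \cite{B}, whose setting we keep. Let $F$ be a totally real field with ad\`eles $\A=F_\infty\times\A_f$. Let $k$ be either $F$ (the \emph{orthogonal case}) or a totally imaginary quadratic extension of $F$ (the \emph{unitary case}). Let $V$ be an anisotropic quadratic (resp.\ hermitian) space over $k$, of signature $(p,q)$ with $p,q\geq1$ at one real place $v_1$, and positive definite at the others.

We write $G$ for the isometry group of $V$ and $G_1$ for $SO(V)$ (resp.\ $SU(V)$). Let $G_0$ be the identity component of $G_1(F_{v_1})$ and $D=G_0/K_0$ its symmetric space. Small congruence subgroups $\Gamma\subset G(F)$ give closed oriented manifolds $S(\Gamma)=\Gamma\backslash D$. Their cohomology rings inject into
$$H^*(Sh^0G)=\varinjlim_\Gamma H^*(S(\Gamma),\C).$$

\paragraph{Cohomology classes given by theta series.}
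Let $V'$ be a non-degenerate symplectic (resp.\ skew-hermitian) space over $k$, with isometry group $G'$. Its \emph{type} $(r,s)$ is $(\frac12\dim V',0)$ in the orthogonal case and its signature at $v_1$ in the unitary case. Let $X$ be a Lagrangian of $V\otimes_kV'$. An element $g'$ of the metaplectic cover $\Gt(\A)$ and a Schwartz function $\varphi\in\Sch(X(\A_f))$ determine a closed form $\theta(g',\varphi)$ of degree $rq$ (resp.\ bidegree $(rq,sq)$). We recall its definition in (\ref{theta}), and call $[\theta(g',\varphi)]\in H^*(Sh^0G)$ a \emph{theta class}. Hecke translation by $g\in G(\A_f)$ replaces $\varphi$ by $g\varphi$. The unitary classes of type $(1,0)$ are those of Borel and Wallach \cite{BW}.

Take two spaces $V_1',V_2'$, and let $(r,s)=(r_1+r_2,s_1+s_2)$ be the type of their orthogonal sum. Assume that
\begin{equation}\label{hyp}
r,s\leq p,\ \text{ and in the unitary case $V_1'\oplus V_2'$ has Witt index $\min(r,s)$.}
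\end{equation}
The second condition belongs to the conventions of \cite{B}. There every $V'$ has maximal Witt index, including the sum in the product formula \cite[(4.1), (4.2)]{B}. Theorem 1.2 of \cite{B} asserts that, given $g_i'$ and $\varphi_i$, some $g\in G(\A_f)$ satisfies
\begin{equation}\label{claim}
[\theta(g_1',\varphi_1)]\wedge[\theta(g_2',g\varphi_2)]\neq0 .
\end{equation}
No condition is put on the $\varphi_i$, although they could be zero. The Borel--Wallach theorem is quoted in the same way in \cite[(1.5)]{B}, where non-vanishing for suitable $\varphi$ is meant. We prove (\ref{claim}) in that sense.

\paragraph{Statement of the results.}

\begin{thm}\label{main}
Assume (\ref{hyp}). If $G$ is orthogonal and $q\geq3$ is odd, assume also $2r\leq p$. Then for all $g_1'$ and $g_2'$ the bilinear map
$$(\varphi_1,\varphi_2)\longmapsto[\theta(g_1',\varphi_1)]\wedge[\theta(g_2',\varphi_2)]\in H^{(r+s)q}(Sh^0G)$$
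is non-zero. Thus (\ref{claim}) holds, with $g=1$, outside the zero set of a non-zero bilinear form.
\end{thm}

Holomorphic classes may be prescribed arbitrarily if Hecke translation is allowed.

\begin{thm}\label{holo}
Let $G$ be unitary, and let $\eta_1,\dots,\eta_m$ be non-zero theta classes of types $(n_1,0),\dots,(n_m,0)$ with $\sum n_i\leq p$. There are $\gamma_1,\dots,\gamma_m\in G_1(F)$ such that
$$\gamma_1^*\eta_1\wedge\dots\wedge\gamma_m^*\eta_m\wedge\gamma_1^*\overline\eta_1\wedge\dots\wedge\gamma_m^*\overline\eta_m\neq0 .$$
\end{thm}

Every partial product is then non-zero as well. So (\ref{claim}) holds for any two non-zero classes when $s=0$. Moreover, translates of any non-zero Borel--Wallach class and of its conjugate have a non-zero product in each bidegree $(rq,sq)$ with $r,s\leq p$. This is the application drawn in \cite{B} from its Theorem 1.2.

Theorem \ref{main} is weaker than the printed statement in two ways: the $\varphi_i$ are not arbitrary, and the range is shorter for odd $q\geq3$. The printed statement is false on both counts.

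\begin{prop}\label{false}
\begin{enumerate}
\item Let $G$ be unitary with $p+q$ even, let $V_1'$ have type $(p,0)$, and let $V_2'=-V_1'$. There are $\varphi_1,\varphi_2$ such that both classes $[\theta(1,\varphi_i)]$ are non-zero, while $[\theta(1,\varphi_1)]\wedge[\theta(1,g\varphi_2)]=0$ for every $g\in G(\A_f)$.
\item Let $G$ be orthogonal with $q\geq3$ odd. Every theta class of degree $pq$ is zero. Hence (\ref{claim}) never holds when $r=p$.
\end{enumerate}
\end{prop}

For instance, $O(4,3)$ has non-zero theta classes of degree $6$, and any two of them have product zero. The argument of \cite{B} breaks down in its last paragraph, which takes the non-vanishing of an Eisenstein series for granted. We leave open the range $p/2<r<p$ in the orthogonal case with $q\geq3$ odd. That argument does not reach this range either, since it passes through the top degree.

Theorem 1.3 of \cite{B}, on restriction, takes the following form.

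\begin{cor}\label{res}
Let $G$ be unitary, with $V=U\otimes_Fk$ for a quadratic space $U$, and put $H=O(U)$. Let $V'$ have type $(r,0)$, where $r\leq p$, and $2r\leq p$ if $q\geq 3$ is odd. For each $g'$ there is a $\varphi$ such that $[\theta(g',\varphi)]$ has non-zero restriction to $H^{rq}(Sh^0H)$.
\end{cor}

The forms we use are due to Borel and Wallach \cite{BW}, Kudla and Millson \cite{KM1,KM2} and Bergeron \cite{B}; we reprove the properties we need. The reduction to the top degree is Bergeron's. In that degree he uses the Thom lemma of Kudla and Millson, their Fourier expansion in special cycles, and the Siegel--Weil formula (see also \cite{Ku2}). None of these is used here.

We use instead the term $x=0$ of the series, which Kudla and Millson identified as a power of the Euler or Chern form. For $O(p,1)$ that term vanishes, and we impose congruences that leave only terms of one sign. This idea, and the use of the spinor norm to control orientations, come from the work of Millson and Raghunathan on geodesic cycles \cite{MR}. For odd $q\geq3$ we restrict to a product of two smaller spaces, on which the Kudla--Millson form is known to split \cite[\S5]{Br}.

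Theorem \ref{holo} follows Clozel's method for holomorphic forms \cite{Cl}; for ball quotients compare \cite{St}. Proposition \ref{false}(2) adapts the classical proof that spinor genera have equal representation masses in codimension at least three \cite{Kn,We2}. Products of arbitrary classes of small degree are treated in \cite{Ve,BL}, and other non-vanishing theorems for theta classes are in \cite{Li,FM}.

\paragraph{Organization of the paper.}
Section 2 lists the standard facts on the oscillator representation that we use. Section 3 defines the Schwartz forms and computes them in top degree. Section 4 proves the theorems and then gives the counterexamples.

\section{The oscillator representation}

For paragraphs 1 and 2 see \cite{We,Ku}. For paragraphs 3 and 4 see \cite{KV}, \cite[Ch.~VIII]{BW} and \cite{KM2}.

\paragraph{1. The global representation.}
Fix a non-trivial character of $\A/F$ and a polarization $X\oplus Y$ of the symplectic $F$-space $W=V\otimes_kV'$. The metaplectic double cover of $Sp(W)(\A)$ has a representation $\omega$ on $\Sch(X(F_\infty))\otimes\Sch(X(\A_f))$. It is smooth for the Schwartz topology at infinity, and stabilizers are open at the finite places. It has the following properties.
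\begin{enumerate}
\item[(a)] The cover splits over $Sp(W)(F)$, and this group fixes the linear form $\vartheta(f)=\sum_{x\in X(F)}f(x)$. A change of polarization is a product of local isomorphisms and preserves $\vartheta$.
\item[(b)] For an orthogonal sum of symplectic spaces, $\omega$ and $\vartheta$ are tensor products. Replacing $W$ by $-W$ conjugates $\omega$.
\item[(c)] The cover splits over $G_1(\A)$, compatibly with (a), and $G_1(\A)$ commutes with the preimage $\Gt(\A)$ of $G'(\A)$. An element $g\in G(\A_f)$ acts through a lift, up to a scalar that plays no role below.
\item[(d)] At a place $v$, the element $-1\in Sp(W_v)$ acts by a multiple of $f(x)\mapsto f(-x)$, and this operator commutes with $\omega$.
\end{enumerate}

\paragraph{2. Split spaces.}
Let $\Hy^n$ be the split space $V'$ of dimension $2n$. It has type $(n,0)$ (resp.\ $(n,n)$). For it we take $X=V^n$. Then $g\in G_1(\A)$ acts by $f(x)\mapsto f(g^{-1}x)$, and the same holds up to a scalar for $g\in G(\A_f)$. For each $t>0$, an element $m_t\in\Gt(F_\infty)$ acts on $\Sch(X(F_\infty))$ by $f(x)\mapsto c_tf(tx)$, with $c_t\neq0$.

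\paragraph{3. Fock models.}
At each real place choose an orthonormal basis of $V_v$, and a basis of $V'_v$ that is symplectic (resp.\ orthogonal, with vectors of square $\pm\sqrt{-1}$). These bases cut $W_v$ into symplectic planes. They thus determine a Gaussian vector and one creation operator for each plane. For $v\neq v_1$ the Gaussian is fixed by $G_1(F_v)$.

At $v_1$ we call the creation operators $z_{i\nu}$ and $w_{j\nu}$. Here $i\leq p$ and $j\leq q$ index the positive and negative basis vectors of $V_{v_1}$, and $\nu\leq r+s$. Let $f_0$ be the product of the Gaussians. The map $P\mapsto P(z,w)f_0$ embeds the polynomial ring $\mathcal P=\C[z,w]$ in $\Sch(X(F_\infty))$.

The tangent space $\pp$ to $D$ at the base point consists of the real (resp.\ complex) $p\times q$ matrices. Let $\xi_{ij}$ be the matrix entries. Put $\xi^\nu_{ij}=\xi_{ij}$ for $\nu\leq r$ and $\xi^\nu_{ij}=\overline\xi_{ij}$ for $\nu>r$. With the appropriate sign convention for the signature of $V'$, an element $A\in\pp$ acts on $\mathcal P$ by
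\begin{equation}\label{action}
\omega(A)=\sum_{i,j,\nu}\Big(a_\nu\,\xi^\nu_{ij}(A)\,z_{i\nu}w_{j\nu}+b_\nu\,\overline{\xi^\nu_{ij}(A)}\,\frac{\partial^2}{\partial z_{i\nu}\partial w_{j\nu}}\Big),
\end{equation}
where $a_\nu,b_\nu$ are constants. The group $K_0$ transforms each column $(z_{i\nu})_i$ and $(w_{j\nu})_j$ linearly, fixing each tensor $\sum_{i,j}z_{i\nu}w_{j\nu}\otimes\xi^\nu_{ij}$. It acts on $\mathcal P$ by these substitutions multiplied by $\prod_\nu\det_\nu$, where $\det_\nu$ is the determinant of the substitution on $(w_{j\nu})_j$.

\paragraph{4. Comparison of the models.}
For $V'=\Hy^n$ the bases of $V'_v$ can be chosen so that the following holds. First, $f_0(x)=e^{-\pi|x|^2}$, where $|x|^2$ is the sum of the squares of all the real coordinates. Next, for a polynomial $P$ on the real vector space $V_{v_1}^n$, let $P^\sharp$ be the operator obtained by substituting
\begin{equation}\label{creation}
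u-\frac1{2\pi}\frac{\partial}{\partial u}=e^{\pi u^2}\circ\Big(-\frac1{2\pi}\frac{\partial}{\partial u}\Big)\circ e^{-\pi u^2}
\end{equation}
for each real coordinate $u$. Let $x_{i\nu}$ be the coordinate of $x_\nu$ along the $i$-th positive basis vector. Up to non-zero factors depending only on $\nu$, we have $z_{i\nu}=x_{i\nu}^\sharp$ in the orthogonal case. In the unitary case the two $p\times n$ matrices $(z_{i\nu})$ and $(z_{i,n+\nu})$ are likewise $(x_{i\nu}^\sharp)$ and $(\overline x_{i\nu}^{\,\sharp})$, in some order.

\section{The Fock and Schwartz forms}

Put
\begin{equation}\label{psi}
\lambda_{j\nu}=\sum_{i=1}^pz_{i\nu}\,\xi^\nu_{ij},\qquad
\psi=\bigwedge_{\nu=1}^{r+s}\bigwedge_{j=1}^q\lambda_{j\nu}\ \in\ \mathcal P\otimes{\textstyle\bigwedge}^{(r+s)q}\pp_\C^* .
\end{equation}
Up to normalization this is the form of \cite[\S3]{B}, completed by Gaussians at the other real places.

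\begin{lem}\label{closed}
The form $\psi$ is $K_0$-invariant and closed.
\end{lem}

\begin{pf}
Since $\sum_jw_{j\nu}\lambda_{j\nu}$ is fixed by the substitutions, they multiply $\bigwedge_j\lambda_{j\nu}$ by $\det_\nu^{-1}$. This gives the invariance. The differential is $\sum_l\omega(A_l)\otimes A_l^*\wedge$, for dual bases $(A_l)$ and $(A_l^*)$ of $\pp$ and $\pp^*$. As $\psi$ does not involve $w$, formula (\ref{action}) gives
$d\psi=\sum_{j,\nu}a_\nu w_{j\nu}\lambda_{j\nu}\wedge\psi$.
This is zero because each $\lambda_{j\nu}$ is already a factor of $\psi$.
\end{pf}

Now let $V'=\Hy^p$. For each $j$,
\begin{equation}\label{det}
\lambda_{j1}\wedge\dots\wedge\lambda_{jp}=\det(z_{i\nu})_{i,\nu\leq p}\ \xi_{1j}\wedge\dots\wedge\xi_{pj},
\end{equation}
and similarly for the indices $\nu>p$ in the unitary case. So there is a non-zero invariant form $\vol$ of top degree such that
\begin{equation}\label{Phi}
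\psi=\Phi\cdot\vol,\qquad\Phi=P^\sharp f_0,\qquad P(x)=\det(x_{i\nu})^q\quad\big(\text{resp. }|\det(x_{i\nu})|^{2q}\big).
\end{equation}

\begin{lem}\label{top}
If $G$ is unitary or $q$ is even, then $\Phi(0)\neq0$. If $G$ is orthogonal and $q=1$, then $\Phi(x)=2^p\det(x_{i\nu})\,e^{-\pi|x|^2}$.
\end{lem}

\begin{pf}
By (\ref{creation}), $\Phi=e^{\pi|x|^2}P(-\partial/2\pi)\,e^{-2\pi|x|^2}$. Write
$e^{-2\pi|x|^2}=c\int e^{-\pi|y|^2/2}e^{-2\pi\sqrt{-1}\,x\cdot y}\,dy$ with $c>0$, and differentiate under the integral. This gives
$$\Phi(0)=c\,(\sqrt{-1})^{\deg P}\int P(y)\,e^{-\pi|y|^2/2}\,dy .$$
In the first case $P\geq0$, so the integral is positive. In the second case $P$ has degree at most one in each coordinate, and (\ref{creation}) sends $e^{-\pi u^2}$ to $2ue^{-\pi u^2}$.
\end{pf}

\section{Cup products of theta series}

We use two approximation theorems \cite[Theorems 7.7 and 7.12]{PR}. By \emph{real approximation}, the $F$-points of a connected linear group are dense in its $F_\infty$-points. By \emph{strong approximation}, the $F$-points of $SU(V)$, and of $\mathrm{Spin}(V)$ when $\dim V\geq3$, are dense in the $\A_f$-points. The second theorem is needed only for the counterexamples.

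Every sufficiently small congruence subgroup is torsion-free and contained in $G_0$. Indeed, the determinants of its elements are roots of unity, so a congruence makes them $1$. In the orthogonal case, the spinor norm $\mathrm{sp}(\gamma)$ of $\gamma\in G_1(F)$ is positive at each real place $v\neq v_1$, and is positive at $v_1$ exactly when $\gamma\in G_0$. By Hilbert reciprocity, this means that $\gamma$ lies in the kernel of the continuous character $\prod_{v\nmid\infty}(-1,\mathrm{sp}(\cdot))_v$ of $G_1(\A_f)$, which is open.

From now on $K\subset G_1(\A_f)$ is a compact open subgroup such that $\Gamma=G_1(F)\cap K$ has these two properties.

\subsection{The spaces of theta classes}

We view forms on $D$ as $K_0$-equivariant maps $G_0\to\bigwedge\pp_\C^*$. The theta series is
\begin{equation}\label{theta}
\theta(g',\varphi)(h)=\vartheta\big(\omega(g')(\omega(h)\psi\otimes\varphi)\big),\qquad h\in G_0 .
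\end{equation}
It is a closed form by Lemma \ref{closed}. By (a), (c) and the invariance of the Gaussians at the places $v\neq v_1$,
\begin{equation}\label{equiv}
\gamma^*\theta(g',\varphi)=\theta(g',\gamma^{-1}\varphi)\qquad(\gamma\in G_1(F)).
\end{equation}
So if $K$ fixes $\varphi$, the form descends to $S(\Gamma)$ for every $g'$.

\begin{lem}\label{spaces}
The vector space $\Theta(V')=\{[\theta(g',\varphi)]:\varphi\in\Sch(X(\A_f))\}$ does not depend on $g'$. The space $\Theta(V_1'\oplus V_2')$ is spanned by the products $\alpha_1\wedge\alpha_2$ with $\alpha_i\in\Theta(V_i')$.
\end{lem}

\begin{pf}
Call this space $\Theta_{g'}$ for the moment, and fix $\varphi$. The map $g''\mapsto[\theta(g'',\varphi)]$ is continuous, with values in one finite-dimensional space $H^*(S(\Gamma))$. For $\gamma'\in G'(F)$ and $g'_f\in\Gt(\A_f)$ we have
$$\theta(\gamma'g'g'_f,\varphi)=\theta(g',\omega(g_f')\varphi).$$
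So the map sends $G'(F)g'\Gt(\A_f)$ into the closed subspace $\Theta_{g'}\cap H^*(S(\Gamma))$. That set is dense in $\Gt(\A)$ by real approximation. Hence $\Theta_{g''}\subset\Theta_{g'}$ for all $g'$ and $g''$.

Changing the bases of the $V'_v$ amounts to changing $g'$, and changing those of the $V_v$ multiplies the form on $D$ by a constant. So $\Theta(V')$ is independent of the bases, and by (a) of the polarization. Choose them compatible with the sum $V_1'\oplus V_2'$. Then (b) and (\ref{psi}) give
$\theta(1,\varphi_1\otimes\varphi_2)=\pm\,\theta(1,\varphi_1)\wedge\theta(1,\varphi_2)$,
and the functions $\varphi_1\otimes\varphi_2$ span $\Sch(X(\A_f))$.
\end{pf}

\begin{lem}\label{partial}
Let $C\subset X(\A_f)$ be compact, let $L\subset X(\A_f)$ be a compact open subgroup, and let $\varphi_N$ be the characteristic function of $C+N!\,L$. As $N\to\infty$,
$$\theta(1,\varphi_N)(h)\longrightarrow\sum_{x\in C\cap X(F)}(\omega(h)\psi)(x),$$
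uniformly for $h$ in compact subsets of $G_0$.
\end{lem}

\begin{pf}
The sets $C+N!\,L$ decrease to $C$. Their rational points lie in one lattice of $X(F_\infty)$, and $\omega(h)\psi$ stays bounded in the Schwartz space. Dominated convergence applies.
\end{pf}

\subsection{Theta series of top degree}

\begin{prop}\label{key}
If $G$ is unitary, or $q$ is even, or $q=1$, then $\Theta(\Hy^p)\neq0$.
\end{prop}

\begin{pf}
A form of top degree on $S(\Gamma)$ with non-zero integral is not exact. So it suffices to find theta series on one fixed $S(\Gamma)$ that converge uniformly to a form with non-zero integral.

Suppose that $G$ is unitary or $q$ is even. Take any $\varphi$ with $\varphi(0)\neq0$, and a $K$ that fixes it. As $t\to\infty$,
\begin{equation}\label{limit}
c_t^{-1}\theta(m_t,\varphi)(h)=\sum_{x\in V^p}\varphi(x)\,\Phi(th^{-1}x)\,\vol\ \longrightarrow\ \varphi(0)\Phi(0)\,\vol .
\end{equation}
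The convergence is uniform on compact sets, since $\Phi$ decreases rapidly and the sum runs over a subset of a lattice. By Lemma \ref{top} the limit is a non-zero multiple of the volume form.

Suppose now that $G$ is orthogonal and $q=1$. Choose $x=(x_1,\dots,x_p)\in V^p$ spanning a hyperplane that is positive definite at $v_1$. We claim that
$$Kx\cap V^p=\Gamma x .$$
Define the cross product $x^*\in V$ by $(x^*,\cdot)=\det(x_1,\dots,x_p,\cdot)$, for a fixed rational determinant. The map $x\mapsto x^*$ is polynomial over $F$ and $SO(V)$-equivariant, and $(x,x^*)$ is a basis of $V$. If $\kappa\in K$ and $y=\kappa x$ is rational, then $\kappa$ sends this basis to the rational vectors $(y,y^*)$. So $\kappa\in\Gamma$, which proves the claim.

Apply Lemma \ref{partial} with $C=Kx$ and $L$ stable under $K$. The forms $\theta(1,\varphi_N)$ all live on $S(\Gamma)$, and they converge to
$$\sum_{y\in\Gamma x}\Phi(h^{-1}y)\,\vol .$$
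Let $e$ be the negative basis vector of $V_{v_1}$. By Lemma \ref{top}, $\Phi(h^{-1}x)$ is real, and it vanishes only if $he$ lies in the span of the $x_\nu$. This never happens, because $he$ is a negative vector. As $G_0$ is connected, $\Phi(h^{-1}x)$ has constant sign. Since $\Gamma\subset G_0$, all the terms of the sum have that sign, and its integral is non-zero.
\end{pf}

\noindent{\bf Remark.} In the first case the test function may be prescribed. Applying (\ref{limit}) to $\omega(g_f')\varphi$ shows that $g'\mapsto[\theta(g',\varphi)]$ is a non-zero function as soon as the Siegel--Weil section $g'_f\mapsto(\omega(g_f')\varphi)(0)$ is non-zero. This includes every $\varphi$ whose Eisenstein series in \cite[Corollaire 4.5]{B} is non-zero.

Likewise, still in the first case, let the $V_i'$ be split, with $r\leq p$ and $\varphi_1(0)\varphi_2(0)\neq0$. Then for each $g$, (\ref{claim}) holds at $g_i'=m_t$ for all large $t$. To see this, apply (\ref{limit}) to $\varphi_1\otimes g\varphi_2\otimes\varphi_3$, where $\varphi_3$ belongs to $\Hy^{p-r}$ and $\varphi_3(0)\neq0$.

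\subsection{Proofs of the theorems}

\begin{pf}[Proof of Theorem \ref{main}]
Put $V'=V_1'\oplus V_2'$. By Lemma \ref{spaces} we must show that $\Theta(V')\neq0$.

The space $V'$ is an orthogonal summand of $\Hy^p$. In the orthogonal case this is clear, since $V'=\Hy^r$. In the unitary case (\ref{hyp}) gives $V'=\Hy^{\min(r,s)}\oplus V_0'$ with $\dim V_0'=|r-s|$, so that $V'\oplus(-V_0')=\Hy^{\max(r,s)}$. By Lemma \ref{spaces}, $\Theta(V')=0$ would force $\Theta(\Hy^p)=0$. Proposition \ref{key} therefore proves the theorem, unless $G$ is orthogonal and $q\geq3$ is odd.

In that case $2r\leq p$. Diagonalize $V$ to write $V=V_a\oplus V_b$, with signatures $(p-r,q-1)$ and $(r,1)$ at $v_1$, and use bases adapted to this sum. Since $q-1$ is even and $r\leq p-r$, the cases already proved give non-zero classes $[\theta_a(1,\varphi_a)]$ and $[\theta_b(1,\varphi_b)]$ for the pairs $(V_a,V')$ and $(V_b,V')$.

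On $D_a\times D_b\subset D$, the form $\xi_{ij}$ vanishes unless the basis vectors indexed by $i$ and $j$ lie in the same summand. So $\lambda_{j\nu}$ restricts to the form $\lambda_{j\nu}$ of the summand containing the $j$-th negative vector. By (b) and (\ref{psi}), $\theta(1,\varphi_a\otimes\varphi_b)$ pulls back to
$$\pm\,\theta_a(1,\varphi_a)\wedge\theta_b(1,\varphi_b)$$
under the map $S(\Gamma_a)\times S(\Gamma_b)\to S(\Gamma)$, which is defined for small $\Gamma_a$ and $\Gamma_b$. This class is non-zero by the K\"unneth formula. Hence $\Theta(V')\neq0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{holo}]
A theta series of type $(n,0)$ takes its values in the span $\Lambda_n$ of the vectors $\psi(z)$, where $z$ runs over the complex $p\times n$ matrices. The matrices of rank $n$ form one dense orbit of $GL_p(\C)$. So $\Lambda_n$ is generated under $GL_p(\C)$ by the highest weight vector $\bigwedge_{i\leq n,\,j\leq q}\xi_{ij}$. It is therefore irreducible under $SU(p)\subset K_0$. Moreover $\Lambda_{n_1}\wedge\dots\wedge\Lambda_{n_m}\neq0$, as one sees by using disjoint sets of rows.

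Represent $\eta_i$ by a theta series $\theta_i$. It is non-zero and $K_0$-equivariant, so its values span $\Lambda_{n_i}$. Hence $\theta_1(h_1)\wedge\dots\wedge\theta_m(h_m)\neq0$ on a non-empty open subset of $G_0^m$. By real approximation this subset contains a point $(\gamma_1,\dots,\gamma_m)$ of $G_1(F)^m$.

Then $\Omega=\bigwedge_i\gamma_i^*\theta_i$ is non-zero at the base point. It is a closed form of bidegree $(nq,0)$ on some $S(\Gamma)$, where $n=\sum n_i$. The integral of $\Omega\wedge\overline\Omega$ against the complementary power of the K\"ahler form is a non-zero multiple of $\|\Omega\|_{L^2}^2$. So $[\Omega\wedge\overline\Omega]\neq0$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{res}]
Let $V'_F$ be the symplectic space of dimension $2r$ over $F$ that underlies $V'$. Then $V\otimes_kV'=U\otimes_FV'_F$. Use an orthonormal basis of $U_v$ as the basis of $V_v$, and the complex coordinate lines of $V'_v$ as the symplectic planes of $(V'_F)_v$. The two dual pairs then have the same Gaussian and the same operators $z_{i\nu}$. The two actions of $SO_0(p,q)$ agree, because a connected group has at most one lift to a double cover. Finally, the complex entries $\xi_{ij}$ restrict to the real ones. By (\ref{psi}) and (\ref{theta}), restriction maps $\Theta(V')$ onto the space $\Theta(V_F')$ for $H$. That space is non-zero by the proof of Theorem \ref{main}.
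\end{pf}

\subsection{The counterexamples}

\begin{pf}[Proof of Proposition \ref{false}(1)]
Write $\theta(\varphi)=\theta(1,\varphi)$ for the series attached to $V_1'$. By (b), the series attached to $V_2'$ and $g\overline\varphi$ is a non-zero multiple of $\overline{\theta(g\varphi)}$. Put
$$B(\varphi,\varphi')=\frac1{\mathrm{Vol}\,S(\Gamma)}\int_{S(\Gamma)}\theta(\varphi)\wedge\overline{\theta(\varphi')} ,$$
which does not depend on the small group $\Gamma$. By (\ref{equiv}), $B$ is invariant under $G_1(F)$. Stabilizers are open, so by strong approximation $B$ is invariant under $G_1(\A_f)$.

Fix a finite place $v$, and let $\sigma$ change the sign of the $v$-component in $X(\A_f)$. Since $p+q$ is even, $-1$ belongs to $G_1(F_v)$. By (d) it acts on functions by $\pm\sigma$, and $\sigma$ commutes with every $g\in G(\A_f)$. So if $\sigma\varphi^\pm=\pm\varphi^\pm$, then
$$B(\varphi^+,g\varphi^-)=B(\sigma\varphi^+,\sigma g\varphi^-)=-B(\varphi^+,g\varphi^-).$$
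Thus for $\varphi_1=\varphi^+$ and $\varphi_2=\overline{\varphi^-}$ the product, which has top degree, vanishes for every $g$.

It remains to make both classes non-zero. By (\ref{det}), $\psi\neq0$, so $\psi(x)\neq0$ for some non-zero $x\in X(F)$. The point $\sigma x\in X(\A_f)$ is not rational, since it agrees with $x$ away from $v$ but not at $v$. Take $L$ stable under $\sigma$, let $\varphi_N$ be the characteristic function of $x+N!\,L$, and put $\varphi^\pm=\varphi_N\pm\sigma\varphi_N$. By Lemma \ref{partial} with $C=\{x\}$ and with $C=\{\sigma x\}$, both values $\theta(\varphi^\pm)(1)$ tend to $\psi(x)$. For large $N$ the $\theta(\varphi^\pm)$ are therefore non-zero forms of bidegree $(pq,0)$. Then $B(\varphi^\pm,\varphi^\pm)\neq0$, so their classes are non-zero.
\end{pf}

\begin{pf}[Proof of Proposition \ref{false}(2)]
Here $V'=\Hy^p$. By Lemma \ref{spaces} it suffices to show that $\int_{S(\Gamma)}\theta(1,\varphi)=0$ when $K$ fixes $\varphi$. On the compact space $[G_1]=G_1(F)\backslash G_1(\A)$ consider
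$$f(g)=\sum_{x\in V^p}(\Phi\otimes\varphi)(g^{-1}x).$$
Let $G_\infty^+$ be the identity component of $G_1(F_\infty)$, which is the image of $\mathrm{Spin}(V)(F_\infty)$. Let $R$ be the image of $\mathrm{Spin}(V)(\A)$, which contains all the commutators of $G_1(\A)$. By strong approximation,
$$J:=G_1(F)\,G_\infty^+K=G_1(F)\,R\,K .$$
So $J$ is an open normal subgroup of $G_1(\A)$, with finite abelian quotient $Q$. Since $G_1(F)\backslash J/K=\Gamma\backslash G_\infty^+$, our integral is a multiple of
$$\int_{G_1(F)\backslash J}f=\frac1{|Q|}\sum_{\chi\in\widehat Q}\int_{[G_1]}f\chi .$$
We show that each term vanishes.

Let $\chi=1$. Let $\delta\in G_1(F_{v_1})$ change the signs of one positive and one negative basis vector. As $q$ is odd, (\ref{Phi}) gives $\Phi(\delta x)=-\Phi(x)$. So $f(g\delta)=-f(g)$, and $\int f=0$.

Let $\chi\neq1$. By real approximation $G_1(\A)=G_1(F)G_\infty^+G_1(\A_f)$, so $\chi$ is non-trivial on $G_1(F_v)$ for some finite place $v$. There it factors through the spinor norm, since it is trivial on $R$.

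Now take any $x\in V^p$. As $V$ is anisotropic, $x^\perp$ is non-degenerate, and the stabilizer of $x$ is $G_x=SO(x^\perp)$. We have $\dim x^\perp\geq q\geq3$, so the spinor norm maps $G_x(F_v)$ onto $F_v^\times/F_v^{\times2}$ \cite[91:6]{OM}. Hence $\chi$ is non-trivial on $G_x(\A)$. The orbit $G_1(F)x$ contributes to $\int f\chi$ the amount
$$\int_{G_x(\A)\backslash G_1(\A)}(\Phi\otimes\varphi)(g^{-1}x)\Big(\int_{G_x(F)\backslash G_x(\A)}\chi(ug)\,du\Big)dg=0 .$$
The unfolding is legitimate because the series $f$ converges absolutely and uniformly on the compact space $[G_1]$. Summing over the orbits gives $\int f\chi=0$.
\end{pf}

The relation $\Phi(\delta x)=-\Phi(x)$ also gives $(\omega(g')\Phi)(0)=0$ for all $g'\in\Gt(F_\infty)$. So in the orthogonal case the Eisenstein series of \cite[Corollaire 4.5]{B} is identically zero for every odd $q$. This includes $q=1$, where Theorem \ref{main} nevertheless holds in the whole range.

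\end{document}
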